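# A logarithmic bound on the wall dissipation in Rayleigh-Bénard convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dissipation at a no-slip plate, divided by $Ra\,Nu$, is proved to be at most $\frac43\ln Ra+8\mathcal I$, where $\mathcal I$ measures inertia. $\mathcal I$ is zero at infinite Prandtl number and is below 1 once $Pr$ exceeds a constant multiple of $Ra$. With the same normalization, the mean dissipation in a layer of any thickness $\lambda$ is at most $6\ln(1+1/\lambda)+11\mathcal I$. The best earlier bound was of order $\ln^3Ra$, for infinite $Pr$ and very thin layers. The logarithm and its coefficient $4/3$ are approached by fields that obey the Stokes equation, the maximum principle and the mean heat balances. No argument confined to those constraints can therefore improve them.

---

This Letter uses the equations of motion to determine how large the kinetic energy dissipation can be at and near the plates of a convection cell. In units of the depth and the thermal diffusion time, the equations are

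$$\mathbf a+\nabla p=\nabla^2\mathbf u+Ra\,T\mathbf e_z,\qquad \nabla\cdot\mathbf u=0,\qquad \partial_tT+\mathbf u\cdot\nabla T=\nabla^2T, \tag{1}$$

where $\mathbf a=Pr^{-1}(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)$ and $\mathbf u=(\mathbf u_h,w)$. Both plates are no-slip, with $T=1$ at $z=0$ and $T=0$ at $z=1$. An overbar denotes a horizontal and long-time average. The dissipation $\epsilon(z)=\overline{|\nabla\mathbf u|^2}$ and the convective heat flux $F(z)=\overline{wT}$ are related by the budget [1]

$$\epsilon=Ra\,F-\frac{d}{dz}\left(\overline{pw}+\frac{\overline{w|\mathbf u|^2}}{2Pr}-\frac12\frac{d}{dz}\overline{|\mathbf u|^2}\right). \tag{2}$$

Production vanishes at a plate, so the wall dissipation $\epsilon_W=\epsilon(0)$ is supplied entirely by transport. The pressure transport is nonlocal and has no definite sign, which prevents (2) from giving a bound directly.

Kerr [2] evaluated this budget in simulations with $0.3\le Pr\le7$ and $Ra\le8\times10^7$. He found that $\epsilon_{WN}=\epsilon_W/(Ra\,Nu)$ rises with $Ra$ but appears to level off. Taking the dissipation in the boundary layer to be no larger than at the wall, he inferred that the layer's share of the total tends to zero. That share decides which scaling theory applies [3,4]. Later simulations have mapped the dissipation profile in more detail [5,6], but a few decades of $Ra$ cannot separate a plateau from slow growth.

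The closest rigorous results are for $Pr=\infty$. Doering, Otto and Reznikoff [7] showed that the work of buoyancy, weighted by $1/z$, controls the vertical velocity, and Refs. [8,9] refined their estimate. Seis [10, Proposition 1] extended it to the shear. In the present units he proved

$$\frac1\lambda\int_0^\lambda\epsilon\,dz\lesssim Ra\,Nu\,\ln^3Ra\qquad\text{for } Ra^{-2/3}\ll\lambda\ll Ra^{-1/3}\ln Ra. \tag{3}$$

For the gradients other than $\partial_z\mathbf u_h$ he needed only one logarithm and no restriction on $\lambda$. Combined with the bound on third derivatives in [9], (3) gives $\epsilon_{WN}\lesssim\ln^3Ra$. The weight $1/z$ used below is taken from [7]. The new observation is that the weighted budget contains $\epsilon_W$ itself as a boundary term, and that moving the pole of the weight outside the fluid controls layers of every thickness.

The flow may be two- or three-dimensional, with any horizontal periods. By reflection this includes the boxes of [2], whose sidewalls are free-slip and insulating. Solutions are assumed to satisfy $0\le T\le1$ and to be smooth, with derivatives bounded at late times. Smoothness is automatic in two dimensions, at $Pr=\infty$, and, as recalled below, when $Ra/Pr$ is small. Time averages are taken along any sequence of times for which they converge. Write $\langle f\rangle=\int_0^1\overline f\,dz$ and $\|f\|^2=\langle|f|^2\rangle$, and let $\theta$ be $T$ minus its instantaneous horizontal mean. The standard balances are

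$$F-\overline T'=Nu,\qquad \|\nabla T\|^2=Nu,\qquad \epsilon_T\equiv\|\nabla\mathbf u\|^2=Ra\,(Nu-1). \tag{4}$$

The horizontal mean of $T$ contributes at least 1 to $\|\nabla T\|^2$. Hence $\|\nabla\theta\|^2\le Nu-1$ and $\overline{\theta^2}\le z\,Nu$. Only $\epsilon_T>0$ is of interest, and energy stability then requires $Ra>1707$. Define

$$\epsilon_{\lambda N}=\frac1{\lambda\,Ra\,Nu}\int_0^\lambda\epsilon\,dz,\qquad \mathcal I=\frac{\|\mathbb P\mathbf a\|}{\|\nabla\mathbf u\|},\qquad Re_{\max}=\frac1{Pr}\limsup_{t\to\infty}\max|\mathbf u|,$$

where $\mathbb P$ projects onto divergence-free fields tangent to the plates.

The main result is that, for every $Pr$, every aspect ratio and every $0<\lambda\le1$,

$$\epsilon_{WN}\le\tfrac43\ln Ra+8\,\mathcal I, \tag{5}$$

$$\epsilon_{\lambda N}\le6\ln(1+1/\lambda)+11\,\mathcal I, \tag{6}$$

$$\mathcal I\le2Re_{\max}+\tfrac12(Ra/Pr)^{1/2}. \tag{7}$$

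By symmetry the same bounds hold at the upper plate. At $Pr=\infty$, $\mathcal I=0$. If $Ra/Pr$ is below a constant that depends only on the horizontal periods, every solution has $\mathcal I\le1$.

These bounds are also shown to be sharp in the following sense. Given $\eta>0$ and the horizontal periods, there are constants $c,C>0$ such that for every large $Ra$ one can construct smooth, steady, two-dimensional fields $\mathbf u,T$ with these properties. They satisfy the boundary conditions, incompressibility, the momentum equation with $\mathbf a=0$, the maximum principle $0\le T\le1$, and all of (4). In addition $Nu\ge c\,Ra^{1/3}$ and

$$\epsilon_{WN}\ge\left(\tfrac43-\eta\right)\ln Ra,\qquad \epsilon_{\lambda N}\ge(4-3\eta)\ln\frac1\lambda-C\quad\text{for }Ra^{-1/3}\le\lambda\le1. \tag{8}$$

The proof of (5) and (6) at $\mathcal I=0$ uses no other constraints, so $4/3$ is the exact optimum over this class of fields. Table I compares the results.

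| | $\epsilon_{WN}$ | $\epsilon_{\lambda N}$ | Range |
|---|---|---|---|
| Simulations [2] | levels off | assumed $\le\epsilon_{WN}$ | $0.3\le Pr\le7$, $Ra\le8\times10^7$ |
| From [9,10] | $\lesssim\ln^3Ra$ | $\lesssim\ln^3Ra$ | $Pr=\infty$, $\lambda$ as in (3) |
| Present bounds | $\le\frac43\ln Ra+8\mathcal I$ | $\le6\ln(1+1/\lambda)+11\mathcal I$ | all $Pr$, $Ra$ and $\lambda$ |
| Present test fields | $\ge(\frac43-\eta)\ln Ra$ | $\ge(4-3\eta)\ln(1/\lambda)-C$ | $Pr=\infty$, large $Ra$, $\lambda\ge Ra^{-1/3}$ |

*Table I. Normalized dissipation at the wall and in a layer of thickness $\lambda$.*

The derivation begins with a weighted budget from which the pressure is absent. For a horizontal wavevector $\mathbf k\ne0$, let $w(z)$ also denote the Fourier coefficient of the vertical velocity, so that $w=w'=0$ at both plates. The horizontal velocity has coefficient $i\mathbf kw'/k^2$ plus a vector perpendicular to $\mathbf k$. Collect the perpendicular parts and the mean flow into a field $\mathbf u^\perp$. By orthogonality, $\epsilon=\epsilon^P+\epsilon^\perp$ at each height, where $\epsilon^\perp=\overline{|\nabla\mathbf u^\perp|^2}$ and

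$$\epsilon^P=\sum_{\mathbf k}k^{-2}\left(|w''|^2+2k^2|w'|^2+k^4|w|^2\right). \tag{9}$$

Here and below, sums over $\mathbf k$ include the time average, and integrals without limits run over $0<z<1$.

Fix $\mu\ge0$ and put $y=z+\mu$, $\zeta=w/y$ and $L=\partial_z^2-k^2$. Then $\zeta(0)=\zeta(1)=\zeta'(1)=0$. Also $\zeta'(0)=w''(0)/2$ if $\mu=0$, while $\zeta'(0)=0$ if $\mu>0$. Multiply the momentum equation by the field $\mathbf v$ with coefficients $(i\mathbf k\zeta'/k^2,\zeta)$. This field is divergence-free and tangent to the plates, so the pressure drops out. One integration by parts gives

$$\sum_{\mathbf k}k^{-2}\,\mathrm{Re}\!\int\zeta^*L^2w\,dz=Ra\int\frac Fy\,dz-\langle\mathbf v\cdot\mathbb P\mathbf a\rangle .$$

Now $Lw=yL\zeta+2\zeta'$ and $L^2w=yL^2\zeta+4L\zeta'$. Therefore

$$\begin{aligned}\mathrm{Re}\!\int\zeta^*L^2w\,dz&=\mathrm{Re}\!\int\left[(Lw)^*L\zeta-4\zeta'^*L\zeta\right]dz\\&=\int y|L\zeta|^2dz-2\,\mathrm{Re}\!\int\zeta'^*L\zeta\,dz=\int y|L\zeta|^2dz+|\zeta'(0)|^2 .\end{aligned}$$

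Define

$$D_\mu=\sum_{\mathbf k}k^{-2}\!\int y|L\zeta|^2dz=\sum_{\mathbf k}k^{-2}\!\int y\left(|\zeta''|^2+2k^2|\zeta'|^2+k^4|\zeta|^2\right)dz, \tag{10}$$

where the second form follows by integrating the cross term by parts. The weighted budgets are then the exact identities

$$\tfrac14\epsilon^P(0)+D_0=Ra\int\frac Fz\,dz-\langle\mathbf v\cdot\mathbb P\mathbf a\rangle, \tag{11}$$

$$D_\mu=Ra\int\frac F{z+\mu}\,dz-\langle\mathbf v\cdot\mathbb P\mathbf a\rangle\qquad(\mu>0). \tag{12}$$

Three estimates are common to both cases. The first concerns production. Let $\phi(z)\ge0$ be a nonincreasing Lipschitz weight. By (4) and $\overline T\le1$,

$$\int\phi F\,dz=Nu\int\phi\,dz-\phi(1)-\int|\phi'|\,(1-\overline T)\,dz\le Nu\int\phi\,dz. \tag{13}$$

The second concerns inertia. Expanding $w'=y\zeta'+\zeta$ and $w''=y\zeta''+2\zeta'$ and integrating the cross terms by parts gives

$$\begin{aligned}\int_0^\lambda|w'|^2dz&=\int_0^\lambda y^2|\zeta'|^2dz+(\lambda+\mu)|\zeta(\lambda)|^2,\\ \int_0^\lambda|w''|^2dz&=\int_0^\lambda\left(y^2|\zeta''|^2+2|\zeta'|^2\right)dz+2(\lambda+\mu)|\zeta'(\lambda)|^2 .\end{aligned} \tag{14}$$

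With $\lambda=1$ this shows that $\int|\zeta'|^2\le\frac12\int|w''|^2$. Hardy's inequality gives $\int|\zeta|^2\le4\int|w'|^2$. Comparison with (9) yields $\|\mathbf v\|^2\le2\epsilon_T$, and so

$$|\langle\mathbf v\cdot\mathbb P\mathbf a\rangle|\le\sqrt2\,\mathcal I\,\epsilon_T. \tag{15}$$

The third concerns $\mathbf u^\perp$, on which neither buoyancy nor pressure acts. It obeys $\nabla^2\mathbf u^\perp=\mathbf a^\perp$, with $\|\mathbf a^\perp\|\le\|\mathbb P\mathbf a\|$. Because it vanishes on flat plates, $\|\nabla\nabla\mathbf u^\perp\|=\|\mathbf a^\perp\|$ and $\|\nabla\mathbf u^\perp\|\le\|\mathbf a^\perp\|/\pi$. Hence

$$\max_z\epsilon^\perp\le\int\left(\epsilon^\perp+|\partial_z\epsilon^\perp|\right)dz\le\left(\pi^{-1}+2\right)\mathcal I\,\epsilon_T. \tag{16}$$

To obtain the wall bound (5), the singular part of the weight $1/z$ must be absorbed by $D_0$. Expanding $\int|\zeta'-(z^{-1}-k)\zeta|^2dz\ge0$ gives the first inequality in

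$$2k\int\frac{|\zeta|^2}z\,dz\le\int\left(|\zeta'|^2+k^2|\zeta|^2\right)dz=-\int\zeta^*L\zeta\,dz\le\left(\int z|L\zeta|^2dz\int\frac{|\zeta|^2}z\,dz\right)^{1/2}.$$

It follows that $D_0\ge4\int\overline{w^2}z^{-3}dz$. This is the inequality of [7,8], except that the wall term has been kept in reserve.

For $0<\delta<1$, split the weight as

$$\frac1z=\min\left(\frac1z,\frac1\delta\right)+\left(\frac1z-\frac1\delta\right)_+ .$$

By (13), the first part contributes at most $Ra\,Nu\,[1+\ln(1/\delta)]$ to (11). For the second part, use $F=\overline{w\theta}$, the Cauchy-Schwarz inequality and $\overline{\theta^2}\le z\,Nu$:

$$Ra\int_0^\delta\left(\frac1z-\frac1\delta\right)F\,dz\le Ra\left(\frac{D_0}4\right)^{1/2}\left(Nu\int_0^\delta z^2\Big(1-\frac z\delta\Big)^2dz\right)^{1/2}\le D_0+\frac{Ra^2Nu\,\delta^3}{480}.$$

The term $D_0$ now cancels from (11). Choosing $\delta^3=160/Ra$ and using (15) and $\epsilon_T\le Ra\,Nu$,

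$$\frac{\epsilon^P(0)}{Ra\,Nu}\le\frac43\left(\ln Ra+4-\ln160\right)+4\sqrt2\,\mathcal I .$$

Adding (16) proves (5), since $\ln160>4$ and $4\sqrt2+2+\pi^{-1}<8$.

To obtain the layer bound (6), take $\mu=\lambda$. Equations (12), (13) and (15) give

$$D_\lambda\le Ra\,Nu\left[\ln(1+1/\lambda)+\sqrt2\,\mathcal I\right].$$

Both $g=\zeta$ and $g=\zeta'$ now vanish at the wall, so $|g(z)|^2\le\ln(y/\lambda)\int y|g'|^2dz$. Within the layer, $\lambda\le y\le2\lambda$. Inserting these facts in (14),

$$\int_0^\lambda|w''|^2dz\le8\lambda\ln2\int y|\zeta''|^2dz,\qquad \int_0^\lambda|w'|^2dz\le2\lambda(1+\ln2)\int y|\zeta'|^2dz .$$

Also $\int_0^\lambda|w|^2dz\le2\lambda\int y|\zeta|^2dz$. Each coefficient is below $6\lambda$, so (9) and (10) give $\int_0^\lambda\epsilon^Pdz\le6\lambda D_\lambda$. Adding (16) proves (6), since $6\sqrt2+2+\pi^{-1}<11$.

Next consider the size of $\mathcal I$. Let $Gr=Ra/Pr$ and $b=\|\partial_t\mathbf u\|/Pr$. Multiply the momentum equation by $\partial_t\mathbf u/Pr$ and average. The viscous term is a time derivative and disappears, leaving

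$$b^2\le b\,Re_{\max}\,\epsilon_T^{1/2}+Gr\,\langle T\partial_tw\rangle .$$

The last average equals $-\langle w\,\partial_tT\rangle$. By the heat equation and Poincaré's inequality,

$$\langle T\partial_tw\rangle=-\left\langle(T-\tfrac12)\,\mathbf u\cdot\nabla w\right\rangle+\langle\nabla\theta\cdot\nabla w\rangle\le\left(\frac1{2\pi}+Ra^{-1/2}\right)\epsilon_T\le\frac{\epsilon_T}4 .$$

Thus $b\le(Re_{\max}+\frac12Gr^{1/2})\,\epsilon_T^{1/2}$. The advective part of $\mathbf a$ has norm at most $Re_{\max}\,\epsilon_T^{1/2}$, and (7) follows.

For small $Gr$, $Re_{\max}$ is controlled by the standard theory of weakly forced flow, which Wang [11] applied to convection. In the time $t'=Pr\,t$, the field $\mathbf U=\mathbf u/Pr$ solves the Navier-Stokes equations with unit viscosity and a force no larger than $Gr$. Let $S$ be the Stokes operator and $|\cdot|_2$ the instantaneous $L^2$ norm, with constants depending on the periods. The energy inequality provides arbitrarily late times at which $|\nabla\mathbf U|_2\le C\,Gr$. When $Gr$ is small, the inequality

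$$\frac d{dt'}|\nabla\mathbf U|_2^2+|S\mathbf U|_2^2\le C|\nabla\mathbf U|_2^6+C\,Gr^2$$

preserves a bound of this size, so even a weak solution becomes smooth. Furthermore, $\max|\mathbf U|\le C|S^{7/8}\mathbf U|_2$, and the operator norm of $S^{7/8}e^{-t'S}$ is integrable in $t'$. Duhamel's formula then gives $Re_{\max}\le C\,Gr\,(1+Re_{\max})$. So $Re_{\max}=O(Gr)$, and (7) gives $\mathcal I\le1$ for small enough $Gr$.

It remains to construct the fields in (8). They use a cascade of wavenumbers, as in the optimal transport fields of Busse and Chan [12,13]. Let $N$ be a large parameter. For a wavenumber $k$ and a profile $A(z)$ with $A=A'=0$ at both plates, set

$$w=\frac{\sqrt{2Ra\,N}}k\,A\cos kx,\qquad u=-\frac{\sqrt{2Ra\,N}}{k^2}\,A'\sin kx,\qquad \theta=\sqrt{\frac{2N}{Ra}}\,\frac{L^2A}{k^3}\cos kx. \tag{17}$$

This mode satisfies $\nabla^4w=-Ra\,\partial_x^2\theta$ and so solves the Stokes equation. Its heat flux is $Nk^{-4}AL^2A$ and its wall dissipation is $Ra\,Nk^{-4}A''(0)^2$. Fluxes and dissipations of modes with different $k$ add. Two families of modes will be used, one to shear the wall and one to make the heat flux nearly uniform.

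For the first family, fix $0<\sigma<\min(\eta,1)/4$. Choose a smooth function $H(t)$ that vanishes for $t$ below some $t_0>0$, is constant for $t\ge1$, and satisfies $(H^2)'\le1-2\sigma$ and $H(1)^2=1-3\sigma$. For an integer $M$ and $\Lambda=\ln M$, put

$$W(s)=\Lambda^{1/2}\,s\sinh s\;H\!\left(\Lambda^{-1}\ln\frac1s\right),\qquad \Theta=(\partial_s^2-1)^2W,\qquad f=W\Theta .$$

Then $W''(0)^2=4(1-3\sigma)\Lambda$. Since $(\partial_s^2-1)^2$ annihilates $s\sinh s$, both $\Theta$ and $f$ are supported in $M^{-1}\le s\le M^{-t_0}$. With $\vartheta=s\,\partial_s$, one has $(s^2h)''''=s^{-2}(\vartheta^4+2\vartheta^3-\vartheta^2-2\vartheta)h$ for any $h$. Acting on $H$, $\vartheta=-\Lambda^{-1}\partial_t$, and therefore

$$f=(H^2)'+O(\Lambda^{-1})+O(\Lambda M^{-2t_0}).$$

Fix $M$ so large that $f\le1-\sigma$. From here on, constants may depend on $H$, $M$ and the periods.

Let $d=\min(z,1-z)$, and let $k_0\ge4$ be a fixed even multiple of the fundamental wavenumber. Put $k_j=k_0M^j$, and let $J$ be the largest integer with $k_J\le N/4$. The first family is (17) with $k=k_j$ and $A=W(k_jd)$, for $0\le j<J$. The fluxes $Nf(k_jd)$ have disjoint supports, all contained in $4/N\le d<1/4$.

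For the second family, let $X$ be a smooth step that rises from 0 at argument 3 to 1 at argument 4. Put

$$\chi=X(Nd)^2,\qquad B=X(Nd)\Big[1-\sum_jf(k_jd)\Big]^{1/2}.$$

Then $B^2+\sum_jf(k_jd)=\chi$. The bracket is at least $\sigma$, so $B$ is smooth and $|B^{(n)}|\le C_nd^{-n}$ uniformly in $N$. Take a smooth dyadic partition $\sum_{i\ge1}\varphi_i^2=1$, with $\varphi_i$ supported where $d$ is within a factor 2 of $d_i=2^{-i}$ and $|\varphi_i^{(n)}|\le C_nd_i^{-n}$. The second family is (17) with $A=B\varphi_i$ and $k=\kappa_i$. Here $\kappa_i$ is an odd multiple of the fundamental wavenumber such that

$$1\le\frac{\kappa_i}{KN^{2/3}d_i^{-1/3}}\le1.1,$$

and $K\ge1$ is a constant to be chosen. Such multiples exist for large $N$, and all the wavenumbers are distinct. Only modes with $Nd_i\ge1$ are nonzero, and none of them shears the wall.

The flux of mode $i$ differs from $NB^2\varphi_i^2$ by at most

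$$CN(\kappa_id_i)^{-2}\le CK^{-2}N(Nd_i)^{-4/3},$$

on a set of length $O(d_i)$. The series $\sum_i(Nd_i)^{-1/3}$ is geometric and bounded uniformly in $N$. The total flux of both families is therefore

$$F=N\chi+E,\qquad \int|E|\,dz\le CK^{-2},\qquad \max|E|\le CK^{-2}N. \tag{18}$$

The temperature fluctuation vanishes for $d\le3/N$. By (17), a mode of the first family has $\theta^2\le C(N/Ra)k_j^2$ and $\|\nabla\theta\|^2\le C(N/Ra)k_j^3$. A mode of the second has $\theta^2\le C(N/Ra)\kappa_i^2$ and $\|\nabla\theta\|^2\le C(N/Ra)\kappa_i^4d_i$. At most four modes contribute to $\theta$ at any height, so in total

$$\max\theta^2\le CK^2\frac{N^3}{Ra},\qquad \|\nabla\theta\|^2\le CK^4\frac{N^3}{Ra}\,N. \tag{19}$$

Set $N=c_1Ra^{1/3}$. Let $o(1)$ denote terms that can be made as small as desired by taking first $K$ large, then $c_1$ small, and then $Ra$ large. By (19), both $\max|\theta|$ and $\|\nabla\theta\|^2/N$ are $o(1)$.

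The balances (4) can now be imposed exactly by rescaling the amplitude, as in Howard's problem [14]. Define $\alpha_n=N\int_0^{1/2}(1-\chi)^ndz$, so that $3\le\alpha_2\le\alpha_1\le4$. By (18),

$$\langle F\rangle=N-2\alpha_1+o(1),\qquad V\equiv\int\left(F-\langle F\rangle\right)^2dz=\left[2\alpha_2+o(1)\right]N .$$

Multiply $\mathbf u$ and $\theta$ by $\rho^{1/2}$, where, in terms of the unscaled fields,

$$\rho=\frac{\langle F\rangle-\|\nabla\theta\|^2}V=\frac1{2\alpha_2}+o(1).$$

Put $Nu=1+\rho\langle F\rangle$, and define the mean temperature by $\overline T'=\rho F-Nu$ and $\overline T(0)=1$. Then $\overline T(1)=0$, the first balance in (4) holds, and

$$\|\nabla T\|^2=1+\rho^2V+\rho\|\nabla\theta\|^2=Nu .$$

The buoyancy of $\overline T$ is absorbed by the pressure, and the third balance follows from the Stokes equation.

For the maximum principle, (18) gives

$$\overline T(z)=1-\rho N\int_0^z(1-\chi)\,dz'+(2\rho\alpha_1-1)z+o(1).$$

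For $3/N\le z\le1/2$, the subtracted term lies between $3/8$ and $2/3$ and the next term lies between 0 and $1/6$, up to $o(1)$. Hence $1/6\le\overline T\le5/6$ there, and likewise in the upper half. The small fluctuation keeps $T$ between 0 and 1. For $d\le3/N$, $T$ is linear and has no fluctuation, so $0\le T\le1$ everywhere.

Finally, $Nu=\rho N+O(1)$ and $J\Lambda=\frac13\ln Ra+O(1)$. Each mode of the first family contributes $4(1-3\sigma)\Lambda\rho\,Ra\,N$ to $\epsilon_W$, so

$$\epsilon_{WN}=\tfrac43(1-3\sigma)\ln Ra+O(1).$$

A mode with $k_{j+1}\lambda\le1$ has $W\propto s\sinh s$ throughout $0\le z\le\lambda$. Its mean square shear there is at least the wall value. For $\lambda\ge Ra^{-1/3}$ there are at least $\Lambda^{-1}\ln(1/\lambda)-C$ such modes. This proves both parts of (8).

The inertial term cannot be removed from (6) at fixed $Pr$ without settling a long-standing question about heat transport. This follows from a standard near-wall estimate (compare [14,15]). For $Nu\ge2$, take $\lambda=2/Nu$. Then (4), $|T-\frac12|\le\frac12$ and Poincaré's inequality give

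$$1\le\int_0^\lambda F\,dz\le\frac{\lambda^{3/2}}\pi\left(\int_0^\lambda\overline{(\partial_zw)^2}\,dz\right)^{1/2}.$$

By (9), $\overline{(\partial_zw)^2}\le\epsilon/2$. Therefore, at every $Pr$,

$$\epsilon_{\lambda N}\ge\frac{\pi^2}8\,\frac{Nu^3}{Ra}\qquad\text{for }\lambda=2/Nu. \tag{20}$$

With the scaling $Re_{\max}\sim Ra^{1/2}$ found in [2], (6) and (7) give $\epsilon_{\lambda N}=O(Ra^{1/2})$ at fixed $Pr$. By (20), any smaller exponent would exclude the ultimate regime $Nu\sim Ra^{1/2}$ [16]. Saturation of $\epsilon_{\lambda N}$ would force $Nu\lesssim Ra^{1/3}$.

To summarize, the wall dissipation of every solution is at most $\frac43Ra\,Nu\ln Ra$ at infinite $Pr$, and at most $Ra\,Nu\,(\frac43\ln Ra+8)$ when $Pr/Ra$ is large enough. In these regimes, and for $Nu\ge2$, a layer of thickness $\lambda$ holds a fraction $O(\lambda\ln(1+1/\lambda))$ of the total dissipation, uniformly in $Ra$. Kerr's conclusion that thin boundary layers hold a vanishing share is thus proved there, with no extrapolation and no assumption about the shape of the profile.

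Two questions remain open. At the moderate Prandtl numbers of [2], the bounds apply but allow power-law growth, so they do not establish saturation. At large $Pr$, the fields in (8) satisfy the mean heat balances but not the pointwise heat equation. They show that saturation cannot be deduced from those balances, but do not show that an actual flow attains the logarithm. In these fields, equal intervals of $\ln k$ contribute equally to the mean square wall shear. Measuring the spectrum of that shear in a simulation, together with the terms of (11), would help to tell a plateau from logarithmic growth and would show how much of the wall dissipation is due to inertia.

---

[1] J. W. Deardorff and G. E. Willis, J. Fluid Mech. **28**, 675 (1967).

[2] R. M. Kerr, "The energy budget in Rayleigh-Bénard convection," arXiv:nlin/0012061; Phys. Rev. Lett. **87**, 244502 (2001).

[3] B. I. Shraiman and E. D. Siggia, Phys. Rev. A **42**, 3650 (1990).

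[4] S. Grossmann and D. Lohse, J. Fluid Mech. **407**, 27 (2000).

[5] K. Petschel, S. Stellmach, M. Wilczek, J. Lülff, and U. Hansen, arXiv:1212.5073 and arXiv:1410.6603.

[6] J. D. Scheel and J. Schumacher, J. Fluid Mech. **758**, 344 (2014).

[7] C. R. Doering, F. Otto, and M. G. Reznikoff, J. Fluid Mech. **560**, 229 (2006).

[8] J. P. Whitehead and C. R. Doering, J. Math. Phys. **52**, 093101 (2011).

[9] F. Otto and C. Seis, J. Math. Phys. **52**, 083702 (2011).

[10] C. Seis, "Laminar boundary layers in convective heat transport," arXiv:1212.2940; Commun. Math. Phys. **324**, 995 (2013).

[11] X. Wang, Commun. Pure Appl. Math. **60**, 1293 (2007).

[12] F. H. Busse, J. Fluid Mech. **37**, 457 (1969).

[13] S.-K. Chan, Stud. Appl. Math. **50**, 13 (1971).

[14] L. N. Howard, J. Fluid Mech. **17**, 405 (1963).

[15] C. Seis, J. Fluid Mech. **777**, 591 (2015).

[16] R. H. Kraichnan, Phys. Fluids **5**, 1374 (1962).
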